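\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wasser}{\mathscr{W}_2}
\newcommand{\PR}{\mathcal P^{\mathrm{ac}}_c(M)}
\newcommand{\riem}{\operatorname{Riem}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\dom}{\mathrm{D}}
\newcommand{\pheat}{\mathrm{P}}
\newcommand{\Jf}{\mathbf{J}}
\newcommand{\Uf}{\mathbf{U}}
\newcommand{\ET}{\mathbf{H}}
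\newcommand{\Rs}{\mathbf{R}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Mf}{\mathbf{M}}
\newcommand{\Qf}{\mathbf{Q}}

\begin{document}
\title[Sectional curvature via translations]{Sectional curvature and matrix displacement convexity via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aishwarya, Rotem, and Shenfeld that nonnegative sectional curvature is equivalent to matrix displacement convexity of the entropy tensor. Curvature is read off from a transport that moves every point by the same distance, and whose optimality is the inequality $2ab\le a^2+b^2$. A transport of the same kind shows that their intrinsic dimensional Wasserstein contraction implies nonnegative sectional curvature.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
Lower bounds on Ricci curvature can be recognized from the way entropy changes as mass is transported. Throughout, $M$ is a smooth, complete, connected $n$-dimensional Riemannian manifold without boundary, with distance $d$ and volume measure $\vol$, and $\wasser$ is the quadratic Wasserstein distance. By the work of Otto and Villani \cite{OV}, Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite{CMS}, and von Renesse and Sturm \cite{vRS}, nonnegative Ricci curvature is equivalent both to the convexity of entropy along $\wasser$-geodesics and to the contraction of $\wasser$ under the heat flow.

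For sectional curvature, Ketterer and Mondino \cite{KM} found a characterization that uses lower-dimensional measures. Aishwarya, Rotem, and Shenfeld \cite{ARS}, building on \cite{Shenfeld}, kept absolutely continuous measures and replaced the entropy by a matrix. They obtained analogues of both of the equivalences above. The purpose of this note is to simplify the proof of their main theorem, and then to apply the same idea to their converse for the heat flow.

\subsection{Matrix displacement convexity}\label{subsec:def}
Let $\PR$ be the set of compactly supported, absolutely continuous probability measures on $M$. For $\mu_0,\mu_1\in\PR$, let $\exp(\nabla\theta)$ be the optimal transport map from $\mu_0$ to $\mu_1$ (see Section \ref{subsec:ot}). For a tangent vector $\xi$ write $R_\xi:=\riem(\xi,\cdot)\xi$. We identify the tangent spaces along a geodesic by parallel transport.

Suppose $\theta$ has a Hessian at $x$. Set $\gamma_s:=\exp_x(s\nabla\theta(x))$ and $\Rs_s:=R_{\dot\gamma_s}$, and let $\Jf_s=\Jf_s(x)$ solve the Jacobi equation
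\begin{equation}\label{eq:jacobi}
\ddot\Jf_s+\Rs_s\Jf_s=0,\qquad \Jf_0=\Id,\qquad \dot\Jf_0=\hess_x\theta .
\end{equation}
The set $\dom(\mu_0,\mu_1)$ of those $x$ for which, in addition, $\Jf_s$ is invertible for all $s\in[0,1]$ has full $\mu_0$-measure \cite{CMS,CMS06}.

\begin{definition}[\cite{ARS}]
For $x\in\dom(\mu_0,\mu_1)$ and $t\in[0,1]$, the \emph{entropy tensor} is
\[
\ET_t=\ET_t^{\mu_0\to\mu_1}(x):=-\int_0^t\Uf_s\dif s,\qquad\text{where}\quad \Uf_s:=\dot\Jf_s\Jf_s^{-1}.
\]
It is \emph{matrix displacement convex} if $\ddot\ET_t\succeq0$, in the Loewner order, for all $\mu_0,\mu_1\in\PR$, $x\in\dom(\mu_0,\mu_1)$, and $t\in[0,1]$.
\end{definition}

\subsection{Sectional curvature and matrix displacement convexity}
The main theorem of \cite{ARS} is the following. Its full form, with six equivalent conditions, is Theorem \ref{thm:main} below.

\begin{thm}[{\cite[Theorem 1.4]{ARS}}]\label{thm:main_intro}
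The following are equivalent.
\begin{enumerate}[(i)]
\item The sectional curvature of $M$ is nonnegative.
\item The entropy tensor is matrix displacement convex.
\item $\ddot\ET_t\succeq\dot\ET_t^2$ for all $\mu_0,\mu_1\in\PR$, $x\in\dom(\mu_0,\mu_1)$, and $t\in[0,1]$.
\end{enumerate}
\end{thm}

The Jacobi equation says that $\ddot\ET_t=\dot\ET_t^2+\Rs_t$. This gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), here as in \cite{ARS}. The work lies in (ii)$\Rightarrow$(i), where one needs an \emph{optimal} transport for which $\dot\ET_t^2$ does not mask the curvature. In \cite{ARS} it is obtained by scaling a test function and invoking the theorem that $C^2$-small functions are optimal transport potentials \cite[Theorem 13.5]{Villani}. That theorem rests on Hessian estimates for the squared distance and a localization argument; see also \cite{Glaudo}. The tensor is then evaluated through the Eulerian description of the transport and a tensorial Bochner formula.

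We use none of these steps. Let $f$ be the signed distance to a hypersurface whose second fundamental form vanishes at $p$, and move every nearby point a distance $\epsilon$ along $\nabla f$. We call such a map a \emph{translation}. It is optimal for an elementary reason: any coupling of the same two measures must raise the mean of the $1$-Lipschitz function $f$ by $\epsilon$, and so costs at least $\epsilon^2$. Since $\nabla^2f(p)=0$, the matrix $\ddot\ET_0$ at $p$ is exactly $\epsilon^2R_{\nabla f(p)}$.

Both ingredients have been used before. The signed distance to such a hypersurface is a test function for Ricci bounds in \cite{vRS}, and the optimality of monotone motions along the rays of a $1$-Lipschitz function is a standard tool in $L^1$ optimal transport \cite{Cavalletti}. What we add is the observation that together they prove Theorem \ref{thm:main_intro} directly.

Two recent works extend the theorem. Lin and Wang \cite{LW} treat weighted intermediate Ricci curvature, and Serres \cite{Serres} treats Alexandrov spaces. Serres also notes that on a manifold the radial transports, with potential a multiple of $d^2(\cdot,q)$, suffice to deduce (i) from the strong inequality (iii). They do not suffice for (ii)$\Rightarrow$(i), since in hyperbolic space they all satisfy $\ddot\ET_t\succeq0$.

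\subsection{Intrinsic dimensional Wasserstein contraction}
Let $M$ be compact, and let $\pheat_\tau=e^{\tau\Delta}$ be its heat semigroup. For $\mu_0,\mu_1\in\PR$ set
\begin{equation}\label{eq:E}
E(\tau):=\int_M\Tr\left[\sinh^2\left(\tfrac12\ET_1^{\pheat_\tau\mu_0\to\pheat_\tau\mu_1}(x)\right)\right]\dif\pheat_\tau\mu_0(x).
\end{equation}
It is shown in \cite[Corollary 1.7]{ARS} that, under nonnegative sectional curvature, measures of finite entropy satisfy
\begin{equation}\label{eq:contraction}
\wasser^2(\pheat_T\mu_0,\pheat_T\mu_1)\le\wasser^2(\mu_0,\mu_1)-8\int_0^TE(\tau)\dif\tau\qquad\text{for all }T>0.
\end{equation}
The second characterization in that paper is the converse.

\begin{thm}[{\cite[Theorem 1.9]{ARS}}]\label{thm:converse}
Let $M$ be compact. If \eqref{eq:contraction} holds for all $\mu_0,\mu_1\in\PR$, then the sectional curvature of $M$ is nonnegative.
\end{thm}

Here we translate away from a submanifold of codimension two. This removes the need for the first variation formula for $\wasser$, the time reversal of entropy tensors, and the second-order expansion of $\Tr[\sinh^2(\ET_1/2)]$, which are all used in \cite{ARS}. Both proofs differentiate \eqref{eq:contraction} at $T=0$. Since $E$ involves second derivatives of the potentials, this step calls for a semicontinuity property that is not discussed in \cite{ARS}. We prove it in Lemma \ref{lem:lsc}.

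\subsection*{Organization of paper}
Section \ref{sec:main} contains the complete proof of Theorem \ref{thm:main_intro}, together with the equivalent Bochner inequalities. Section \ref{sec:converse}, which is not needed for that theorem, proves Theorem \ref{thm:converse}.

\section{Curvature and convexity of the entropy tensor}\label{sec:main}

\subsection{Preliminaries of Riemannian geometry}
Our sign convention is $\riem(X,Y)=\nabla_Y\nabla_X-\nabla_X\nabla_Y+\nabla_{[X,Y]}$. Thus nonnegative sectional curvature means that the symmetric operator $R_u$ satisfies $R_u\succeq0$ for every unit vector $u$.

The \emph{tensorial Bakry--\'Emery operator} of \cite{ARS} is
$\tilde\Gamma_2(\psi):=\frac12\nabla^2|\nabla\psi|^2-\nabla_{\nabla\psi}\nabla^2\psi$.
We compute it by commuting derivatives, as in \cite{LW}. With $X:=\nabla\psi$ and $A:=\nabla X$ we have $\frac12\nabla|\nabla\psi|^2=AX$, so
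$\tilde\Gamma_2(\psi)w=A^2w+(\nabla_wA)X-(\nabla_XA)w$.
The last two terms add up to $\riem(X,w)X$, and hence
\begin{equation}\label{eq:bochner}
\tilde\Gamma_2(\psi)=(\nabla^2\psi)^2+R_{\nabla\psi}.
\end{equation}

\begin{lem}\label{lem:flat}
For every unit vector $u\in T_pM$ there is a smooth function $f$ near $p$ with
\[
|\nabla f|\equiv1,\qquad\nabla f(p)=u,\qquad\nabla^2f(p)=0.
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the image under $\exp_p$ of a small ball in $u^\perp$, and let $\nu$ be its unit normal field with $\nu(p)=u$. The map $\Phi(y,t):=\exp_y(t\nu(y))$ is a diffeomorphism near $(p,0)\in\Sigma\times\R$. Define $f(\Phi(y,t)):=t$. The $t$-curves are unit speed geodesics, so $\partial_t\ip{\partial_t\Phi}{\partial_y\Phi}=\frac12\partial_y|\partial_t\Phi|^2=0$. They therefore stay orthogonal to the level sets of $f$, and $\nabla f=\partial_t\Phi$. Finally, $\ip{\nabla^2f(p)w}{w}=0$ for $w\perp u$, because $f$ vanishes along $s\mapsto\exp_p(sw)$, and $\nabla^2f(p)u=\frac12\nabla|\nabla f|^2(p)=0$.
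\end{proof}

\subsection{Preliminaries of optimal transport}\label{subsec:ot}
We recall the Brenier--McCann theorem \cite{McCann}, \cite[Theorem 3.2]{CMS}, on which the definition of the entropy tensor is based. Given $\mu_0,\mu_1\in\PR$, there is a function of the form
\begin{equation}\label{eq:potential}
\theta(x)=\max_{y\in K}\left\{h(y)-\tfrac12d^2(x,y)\right\},\qquad K\text{ compact},\quad h\text{ continuous},
\end{equation}
such that $\exp(\nabla\theta)_\#\mu_0=\mu_1$. We call any such $\theta$ a \emph{potential} for $(\mu_0,\mu_1)$. The map $\exp(\nabla\theta)$ is then the optimal one, and $\nabla\theta$ is uniquely determined $\mu_0$-almost everywhere. Potentials are locally Lipschitz, so on a ball where $\mu_0$ has positive density they are unique up to an additive constant.

By \eqref{eq:jacobi}, the matrix $\Jf_s^{\mathsf T}\dot\Jf_s-\dot\Jf_s^{\mathsf T}\Jf_s$ is constant and hence zero, so $\Uf_s$ is symmetric. Also $\dot\Uf_s=-\Rs_s-\Uf_s^2$, which reads
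\begin{equation}\label{eq:riccati}
\ddot\ET_t=\dot\ET_t^2+\Rs_t,\qquad\dot\ET_0=-\hess_x\theta.
\end{equation}

\begin{lem}[Translations are optimal]\label{lem:translation}
Let $f$ be smooth with $|\nabla f|\equiv1$ on an open set $\Omega$, and let $\varphi_t$ be the flow of $\nabla f$. Let $B$ be an open ball on which $\varphi_\epsilon$ is defined, where $\epsilon>0$. Suppose that $f$ is $1$-Lipschitz on a compact set $K\subseteq\Omega$ containing $B\cup\varphi_\epsilon(B)$. If $\mu_0\in\PR$ is concentrated on $B$, then $\mu_1:=(\varphi_\epsilon)_\#\mu_0$ belongs to $\PR$, and $(\mu_0,\mu_1)$ has a potential equal to $\epsilon f$ on $B$.
\end{lem}

\begin{proof}
Since $\varphi_\epsilon$ is a diffeomorphism onto its image, $\mu_1\in\PR$. Since $\nabla_{\nabla f}\nabla f=\frac12\nabla|\nabla f|^2=0$, the flow lines are unit speed geodesics. Thus $\varphi_\epsilon=\exp(\epsilon\nabla f)$ and $f\circ\varphi_\epsilon=f+\epsilon$. For $x\in B$ and $y\in K$,
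\[
\epsilon f(y)-\epsilon f(x)\le\epsilon\,d(x,y)\le\tfrac12\epsilon^2+\tfrac12d^2(x,y),
\]
with equality for $y=\varphi_\epsilon(x)$. So the function \eqref{eq:potential} with $h:=\epsilon f-\frac12\epsilon^2$ equals $\epsilon f$ on $B$.
\end{proof}

\subsection{Main result}

\begin{thm}[{\cite[Theorem 2.10]{ARS}}]\label{thm:main}
The following conditions are equivalent. In \textup{(ii)} and \textup{(iii)}, $\psi$ ranges over $C_c^\infty(M)$. In \textup{(iv)--(vi)}, $\ET_t=\ET_t^{\mu_0\to\mu_1}(x)$ ranges over all $\mu_0,\mu_1\in\PR$ and $x\in\dom(\mu_0,\mu_1)$.
\begin{enumerate}[(i)]
\item The sectional curvature of $M$ is nonnegative.
\item $\tilde\Gamma_2(\psi)\succeq0$ on $M$.
\item $\tilde\Gamma_2(\psi)\succeq(\nabla^2\psi)^2$ on $M$.
\item $\ddot\ET_t\succeq\dot\ET_t^2$ for all $t\in[0,1]$.
\item $t\mapsto e^{-\ip{w}{\ET_tw}}$ is concave on $[0,1]$ for every unit vector $w\in T_xM$.
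\item $\ddot\ET_t\succeq0$ for all $t\in[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Identity \eqref{eq:bochner} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), and \eqref{eq:riccati} gives (i)$\Rightarrow$(iv). The concavity in (v) means that $\ip{w}{\ddot\ET_tw}\ge\ip{w}{\dot\ET_tw}^2$. Since $|\dot\ET_tw|^2\ge\ip{w}{\dot\ET_tw}^2\ge0$, we get (iv)$\Rightarrow$(v)$\Rightarrow$(vi).

For the converses, fix a unit vector $u\in T_pM$, and take $f$ from Lemma \ref{lem:flat}, defined on a ball $B(p,3r)$. If $\psi\in C_c^\infty(M)$ equals $f$ near $p$, then $\tilde\Gamma_2(\psi)(p)=R_u$ by \eqref{eq:bochner}. This proves (ii)$\Rightarrow$(i).

Minimizing geodesics between points of $K:=\overline B(p,r)$ stay in $B(p,3r)$, so $f$ is $1$-Lipschitz on $K$. Apply Lemma \ref{lem:translation} with $B:=B(p,r/2)$, $\epsilon\le r/2$, and $\mu_0$ the normalized volume on $B$. The potential is $\epsilon f$ near $p$, so its gradient at $p$ is $\epsilon u$ and its Hessian at $p$ is zero. For small $\epsilon$ the solution of \eqref{eq:jacobi} at $p$ stays close to $\Id$, so $p\in\dom(\mu_0,\mu_1)$. Now \eqref{eq:riccati} gives
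\[
\ddot\ET_0^{\mu_0\to\mu_1}(p)=\epsilon^2R_u ,
\]
which proves (vi)$\Rightarrow$(i).
\end{proof}

\section{Curvature from intrinsic dimensional contraction}\label{sec:converse}
In this section $M$ is compact and $n\ge2$; for $n=1$ there is nothing to prove.

\subsection{Preliminaries}
Fix orthonormal vectors $u,v\in T_pM$, and let $\kappa:=\ip{R_uv}{v}$ be the sectional curvature of their span. Let $N$ be a closed embedded $(n-2)$-dimensional disc centered at $p$ whose normal space at $p$ is spanned by $u$ and $v$. Set
\[
f:=d(\cdot,N),\qquad\gamma_r:=\exp_p(ru).
\]
The function $f$ is $1$-Lipschitz on $M$. In Fermi coordinates $(y,z)\in\R^{n-2}\times\R^2$ on a neighborhood of $p$ we have $f=|z|$, and $\nabla f$ is the unit radial field \cite[Chapters 5 and 6]{Lee}. Let $\Omega$ be this neighborhood with $N$ removed. Then $f$ is smooth with $|\nabla f|\equiv1$ on $\Omega$, and $\gamma_r$ is a flow line of $\nabla f$ for small $r>0$. By \eqref{eq:bochner}, on $\Omega$ we have
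\begin{equation}\label{eq:radial}
\nabla_{\nabla f}\nabla^2f+(\nabla^2f)^2+R_{\nabla f}=0.
\end{equation}

\begin{lem}\label{lem:tube}
As $r\downarrow0$, the matrices $\Sf_r:=\nabla^2f(\gamma_r)$ satisfy
\[
\Tr[\Sf_r]=\frac1r+O(1),\qquad\ip{\Sf_rv}{v}=\frac1r-\frac{\kappa r}{3}+O(r^2).
\]
\end{lem}

\begin{proof}
The function $f^2/2$ is smooth near $p$, and its Hessian at $p$ is $u\otimes u+v\otimes v$. Hence $Y_r:=r\Sf_r=\nabla^2(f^2/2)(\gamma_r)-u\otimes u$ is smooth up to $r=0$, and
\[
Y_r=\Pi+rA+r^2C+O(r^3),\qquad\Pi:=v\otimes v,
\]
for symmetric matrices $A$ and $C$. This gives the first claim. Equation \eqref{eq:radial} reads $r\dot Y_r-Y_r+Y_r^2+r^2R_{\dot\gamma_r}=0$. Its terms of order $r$ and $r^2$ are
\[
\Pi A+A\Pi=0,\qquad C+\Pi C+C\Pi+A^2+R_u=0.
\]
The first equation gives $(\Id+\Pi)Av=0$, so $Av=0$. The second then gives $3\ip{Cv}{v}+\kappa=0$.
\end{proof}

To pass to the limit $\tau\downarrow0$ in \eqref{eq:E}, we use two standard facts.
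\begin{enumerate}[(a)]
\item Potentials are Lipschitz and semiconvex, with constants depending only on $M$ \cite[Section 3]{CMS}. In particular, the distributional Hessian of a potential $\theta$ is the sum of $\hess\theta\,\vol$ and a positive semidefinite singular measure \cite[Theorem 14.1]{Villani}.
\item Let $\mu_0,\mu_1$ have densities $\rho_0,\rho_1$ and potential $\theta$. For $\mu_0$-almost every $x$, the point $y:=\exp_x(\nabla\theta(x))$ is not in the cut locus of $x$, the matrix $\Mf(x):=\hess_x\theta+\frac12\nabla_x^2d^2(x,y)$ is positive semidefinite, and
\begin{equation}\label{eq:MA}
\rho_0(x)=\rho_1(y)\,\det\big(\mathrm{d}(\exp_x)_{\nabla\theta(x)}\big)\,\det\Mf(x);
\end{equation}
see \cite[Proposition 4.1 and Theorem 4.2]{CMS}.
\end{enumerate}
The next lemma rests on the principle, which we take from De Philippis and Figalli \cite{DPF}, that weakly convergent Hessians converge strongly if their determinants converge.

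\begin{lem}\label{lem:lsc}
Let $\mu_0,\mu_1$ have smooth densities $\rho_0,\rho_1$, and let $B:=\{\rho_0>0\}$ be a ball contained in $\dom(\mu_0,\mu_1)$. Suppose that on $B$ the potential $\theta$ is smooth and $|\nabla\theta|$ is less than the injectivity radius of $M$. Then $\liminf_{\tau\downarrow0}E(\tau)\ge E(0)$.
\end{lem}

\begin{proof}
Let $\theta_\tau$ be a potential for $(\pheat_\tau\mu_0,\pheat_\tau\mu_1)$ that agrees with $\theta$ at the center of $B$. The densities of $\pheat_\tau\mu_i$ are positive and converge uniformly to $\rho_i$. By (a), every sequence $\tau\downarrow0$ has a subsequence along which $\theta_\tau$ converges uniformly and $\nabla\theta_\tau$ converges almost everywhere. The limit is a potential for $(\mu_0,\mu_1)$, so it equals $\theta$ on $B$. Thus $\theta_\tau\to\theta$ uniformly on $B$. Since $\theta$ is smooth there, semiconvexity gives $\nabla\theta_\tau\to\nabla\theta$ locally uniformly on $B$, with null sets ignored.

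Let $\Mf$ and $\Mf_\tau$ be the matrices of (b) for $\theta$ and $\theta_\tau$. By continuity, \eqref{eq:MA} holds for $\theta$ everywhere on $B$, so none of its factors vanishes and $\Mf\succ0$. Comparing with \eqref{eq:MA} for $\theta_\tau$, we see that
\[
\Qf_\tau:=\Mf^{-1/2}\Mf_\tau\Mf^{-1/2}\succeq0\quad\text{satisfies}\quad\det\Qf_\tau\to1\quad\text{locally uniformly on }B.
\]
Let $0\le\chi\in C_c^\infty(B)$. By (a),
\[
\int\chi\Tr[\Mf^{-1}\hess\theta_\tau]\dif\vol\le\int\theta_\tau\operatorname{div}\operatorname{div}(\chi\Mf^{-1})\dif\vol\longrightarrow\int\chi\Tr[\Mf^{-1}\hess\theta]\dif\vol.
\]
The other summand of $\Mf_\tau$ converges locally uniformly to that of $\Mf$. Therefore
\[
\limsup_{\tau\downarrow0}\int\chi\,\big(\Tr[\Qf_\tau]-n-\log\det\Qf_\tau\big)\dif\vol\le0.
\]
The bracket is the sum of $q-1-\log q$ over the eigenvalues $q$ of $\Qf_\tau$. It is nonnegative, and it is small only when $\Qf_\tau$ is close to $\Id$. Hence $\hess\theta_\tau\to\hess\theta$ locally in measure on $B$.

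Every sequence $\tau\downarrow0$ now has a subsequence along which the gradients and Hessians converge almost everywhere on $B$. The solution of \eqref{eq:jacobi} depends continuously on these data, and $B\subseteq\dom(\mu_0,\mu_1)$, so the entropy tensors converge almost everywhere on $B$ as well. Fatou's lemma completes the proof.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We must show that $\kappa\ge0$. Fix $0<a<b$ with $b$ small, and put $\epsilon:=b-a$. Let $\varphi_t$ be the flow of $\nabla f$ on $\Omega$, and let $B$ be a ball around $\gamma_a$ so small that $\varphi_\epsilon$ is defined on $\overline B$. Let $\mu_0$ have a smooth density that is positive exactly on $B$, and set $\mu_1:=(\varphi_\epsilon)_\#\mu_0$. Then $\mu_1$ has a smooth density and $\wasser(\mu_0,\mu_1)\le\epsilon$. By Lemma \ref{lem:translation}, the potential is $\epsilon f$ on $B$.

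For $x\in B$, put $V_s:=\epsilon\nabla^2f(\varphi_{\epsilon s}(x))$. By \eqref{eq:radial} we have $\dot V_s+V_s^2+\Rs_s=0$. So the solution of $\dot\Jf_s=V_s\Jf_s$ with $\Jf_0=\Id$, which is invertible, solves \eqref{eq:jacobi}. Hence $B\subseteq\dom(\mu_0,\mu_1)$ and
\begin{equation}\label{eq:Htranslation}
\ET_1^{\mu_0\to\mu_1}(x)=-\int_0^\epsilon\nabla^2f(\varphi_t(x))\dif t.
\end{equation}

The function $f$ is $1$-Lipschitz on $M$, and it is smooth near the supports of $\mu_0$ and $\mu_1$. Expanding the densities in $T$ and integrating by parts, we get
\[
\wasser(\pheat_T\mu_0,\pheat_T\mu_1)\ge\int f\dif\pheat_T\mu_1-\int f\dif\pheat_T\mu_0=\epsilon-LT+O(T^2),
\]
where $L:=\int\big(\Delta f-(\Delta f)\circ\varphi_\epsilon\big)\dif\mu_0$. For small $T$, inequality \eqref{eq:contraction} therefore yields $8\int_0^TE(\tau)\dif\tau\le2\epsilon LT+O(T^2)$. By Lemma \ref{lem:lsc}, $4E(0)\le\epsilon L$. Shrinking $B$ to the point $\gamma_a$ and using \eqref{eq:Htranslation}, we obtain
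\begin{equation}\label{eq:pointwise}
4\Tr\left[\sinh^2\left(\frac12\int_a^b\Sf_r\dif r\right)\right]\le(b-a)\big(\Tr[\Sf_a]-\Tr[\Sf_b]\big).
\end{equation}

We have $4\sinh^2(\lambda/2)\ge e^\lambda-2$, and the largest eigenvalue of $\int_a^b\Sf_r\dif r$ is at least $\int_a^b\ip{\Sf_rv}{v}\dif r$. So the left-hand side of \eqref{eq:pointwise} is at least
\[
\frac ba\exp\left(\int_a^b\Big(\ip{\Sf_rv}{v}-\frac1r\Big)\dif r\right)-2.
\]
Multiply \eqref{eq:pointwise} by $a/b$ and let $a\downarrow0$. By Lemma \ref{lem:tube}, the right-hand side tends to $1$, and so
\[
0\ge\int_0^b\Big(\ip{\Sf_rv}{v}-\frac1r\Big)\dif r=-\frac{\kappa b^2}{6}+O(b^3).
\]
Dividing by $b^2$ and letting $b\downarrow0$ gives $\kappa\ge0$.
\end{proof}

\end{document}
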